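# Constrained Multiplicative Algorithm for Kiefer's Criteria: Torsney's Conjecture and Sharp Convergence Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the multiplicative algorithm for computing optimal allocations under Kiefer's criterion of index $t$, which gives D-optimality at $t=0$, A-optimality at $t=1$, and E-optimality as $t\to\infty$. Torsney (1983) conjectured that the algorithm is monotone with exponent $1/(t+1)$. The available proofs require $t\le 1$. We prove the conjecture and find the exact range of monotone exponents, which is $0<\lambda\le 1/t$ for $t\ge1$. The result holds under arbitrary convex constraints on the allocation. When all parameters are of interest, we also prove that the weights converge, with one known exception. Under finitely many linear constraints, the loss of efficiency after $k$ steps either decays geometrically, or is $O(k^{-2})$ and not $o(k^{-2})$. The solution set of a linear program determines which case occurs.

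*Key words and phrases:* Constrained design, Convergence rate, Kiefer's criteria, Monotonicity, Multiplicative algorithm

## 1 Introduction

Suppose some investigators need to divide their subjects among $m$ experimental settings, possibly with limits on how many subjects each setting can take. They want accurate parameter estimates overall, and they also want to avoid estimating any contrast very poorly. Kiefer's criteria express this preference through an index $t$. The values $t=0$ and $t=1$ give D- and A-optimality, and larger values put more emphasis on the worst contrast.

A classical way to compute the allocation is the *multiplicative algorithm* of Silvey, Titterington and Torsney (1978),

$$w_i^+=\frac{w_i d_i^{\lambda}}{\sum_j w_j d_j^{\lambda}},\qquad i=1,\dots,m, \tag{1.1}$$

where $d_i$ is the $i$th partial derivative of the logarithm of the criterion. It needs no line search. The user only has to choose an exponent $\lambda>0$ for which no step makes the design worse.

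Monotonicity was proved for D-optimality with $\lambda=1$ (Titterington, 1976), and for c- and A-optimality with $\lambda=1/2$ (Fellman, 1974; Torsney, 1983). Torsney (1983) conjectured it for general $t$ with $\lambda=1/(t+1)$. Yu (2010a) proved it for $0<\lambda\le1$ when the loss is an increasing concave function of the covariance matrix, and Zhao (2025) gave a simpler proof for the same class. Kiefer's criteria belong to this class only for $t\le1$. We are not aware of a proof for $t>1$.

Less is known about speed. For unconstrained D-optimality, Yu (2010b) derived a local rate formula, and Cohen et al. (2019) bounded the loss of the averaged iterates by $O(k^{-1}\log m)$, uniformly in the data. Multiplicative algorithms under constraints have also been developed mainly for D-optimality (Harman and Trnovská, 2009; Harman and Benková, 2017).

A related method is the constrained lift-one algorithm of Huang, Tong and Yang (2022). They combine the derivatives obtained by lifting one weight at a time into a linear function. Concavity along line segments then makes this function an optimality certificate over the whole constraint set. We also consider segments in the coordinates $w_i^{-t}$. For $t\geq 1$ the curvature of the loss has the opposite sign in these coordinates. The same $m$ derivatives therefore bound the criterion from the other side, and so guarantee the gain of a step.

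In this paper, we establish this two-sided bound (Section 2) and use it to determine all monotone exponents, with or without constraints (Section 3.3). This settles Torsney's conjecture. We then prove convergence of the weights and identify the asymptotic rate, which to our knowledge is new even for unconstrained D- and A-optimality (Section 3.4). Adding the correction step of Huang, Tong and Yang (2022) gives an explicit iteration bound (Section 4).

## 2 Constrained Optimal Allocation under Kiefer's Criteria

Let $F_1,\dots,F_m$ be nonzero positive semi-definite $p\times p$ matrices with a positive definite sum, and let $M(w)=\sum_iw_iF_i$. The feasible allocations form a closed convex subset $S$ of $S_0=\{w\ge0:\sum_iw_i=1\}$. We assume that $S$ contains a vector whose coordinates are all positive.

**Example 1.** For a generalized linear model, $F_i=\nu_ih(x_i)h(x_i)^T$. Multinomial logistic models give matrices of higher rank. If at most a proportion $c_i$ of the sample can come from the $i$th stratum, then $S=\{w\in S_0:w_i\le c_i \text{ for all } i\}$. □

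The parameters of interest are $K^T\theta$, where $K$ is $p\times s$ of rank $s$. For nonsingular $M(w)$, put $\Sigma(w)=K^TM(w)^{-1}K$. Kiefer's criterion, to be maximized, is

$$\phi(w)=\{s^{-1}\operatorname{tr}\Sigma(w)^t\}^{-1/t}\quad(t\ne0),\qquad \phi(w)=|\Sigma(w)|^{-1/s}\quad(t=0).$$

For singular $M(w)$, it is the limit of $\phi(w+\epsilon\mathbf 1)$ as $\epsilon\downarrow0$. For $t>-1$, the function $\phi$ is concave, nondecreasing, and homogeneous of degree one (Pukelsheim, 1993, Chapters 3, 5 and 6). We consider the following ranges, and define $\tau$ and $\lambda_*$ accordingly.

| Index | Parameters of interest | $\tau$ | $\lambda_*$ |
|---|---|---|---|
| $-1<t<0$ | $K=I$ | $t$ | $1/(1+t)$ |
| $0\le t\le1$ | any $K$ | $1$ | $1$ |
| $t>1$ | any $K$ | $t$ | $1/t$ |

At a vector $w\geq 0$ with nonsingular $M=M(w)$, define

$$d_i=\frac{\partial\log\phi}{\partial w_i}=\frac{\operatorname{tr}(\Sigma^{t-1}K^TM^{-1}F_iM^{-1}K)}{\operatorname{tr}\Sigma^t},\qquad \pi_i=w_id_i .$$

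Then $\pi$ is a probability vector. Sums weighted by $\pi_i$ run over the indices with $\pi_i>0$. For $w\in S_0$, the derivative of $\log\phi$ toward the $i$th vertex of $S_0$ is $d_i-1$. Thus

$$g(u)=\sum_iu_id_i-1$$

is the analogue of the linear function in Step $8^\circ$ of the constrained lift-one algorithm.

**Lemma 1.** *Let $G_1,\dots,G_m$ be positive semi-definite with a positive definite sum $G$, and let $x_1,\dots,x_m>0$. For $q\ge1$,*

$$\operatorname{tr}\Big(\sum_ix_iG_i\Big)^q\le\sum_ix_i^q\operatorname{tr}(G_iG^{q-1}).$$

*For $0<q\le1$, the reverse inequality holds.*

For $q\ge1$, Lemma 1 is a consequence of the concavity theorem of Epstein (1973). We include a direct proof that covers both ranges.

**Theorem 1.** *Let $w,u\ge0$, with $M(w)$ nonsingular. Then*

$$\Big\{\sum_i\pi_i\Big(\frac{w_i}{u_i}\Big)^{\tau}\Big\}^{-1/\tau}\ \le\ \frac{\phi(u)}{\phi(w)}\ \le\ 1+g(u). \tag{2.1}$$

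*The left side is interpreted as a limit if some $u_i=0$.*

The upper bound is the usual optimality certificate. For $0\le t\le1$, the lower bound is essentially the one underlying Yu (2010a). The case $t>1$ is the one needed for the conjecture. All proofs are in the Supplementary Material.

## 3 Constrained Multiplicative Algorithm

### 3.1 An illustrative example

We first show that Yu's range $0<\lambda\le1$ cannot be extended to $t>1$.

**Example 2.** Let $m=p$, $K=I$, $S=S_0$, and $F_i=\kappa_ie_ie_i^T$, where $e_i$ is the $i$th unit vector and $\kappa_i>0$. For $t\ne0$, we have $\pi_i\propto(\kappa_iw_i)^{-t}$. Hence every pair $(w,\pi)$ of positive probability vectors occurs for some choice of the $\kappa_i$. With $\mu(b)=\sum_iw_id_i^b$, one step of (1.1) gives

$$\frac{\phi(w^+)}{\phi(w)}=\Big\{\sum_i\pi_i\Big(\frac{w_i}{w_i^+}\Big)^t\Big\}^{-1/t}=\frac{\mu(1-\lambda t)^{-1/t}}{\mu(\lambda)}. \tag{3.1}$$

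Suppose $t>0$ and $\lambda>1/t$. Take $p=2$ and $w=(1/2,1/2)$, and let $\pi_1\to0$. Then $\mu(\lambda)\ge1/2$ and $\mu(1-\lambda t)\to\infty$, so the ratio tends to zero. □

### 3.2 The algorithm under constraints

Put $a=1/\lambda$. At the current allocation $w$, define the separable concave function

$$Q(u)=\sum_i\pi_i\,\frac{(u_i/w_i)^{1-a}-1}{1-a},$$

with $Q(u)=\sum_i\pi_i\log(u_i/w_i)$ if $a=1$.

**Algorithm 1. Constrained multiplicative algorithm**

- $1^\circ$ Choose $\lambda>0$, a tolerance $\epsilon>0$, and $w\in S$ with positive coordinates.
- $2^\circ$ Compute $d_1,\dots,d_m$ at $w$.
- $3^\circ$ If $\max_{u\in S}g(u)\le\epsilon$, report $w$ and stop.
- $4^\circ$ Replace $w$ with $w^+\in\operatorname{argmax}_{u\in S}Q(u)$, and return to Step $2^\circ$.

By (2.1), the reported allocation has efficiency at least $1/(1+\epsilon)$.

If $S=S_0$, the Lagrange conditions show that Step $4^\circ$ is exactly (1.1). For the constraints in Example 1, with all $\pi_i>0$, they give

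$$w_i^+=\min\{c_i,\ \nu w_id_i^\lambda\},$$

where $\nu$ makes the weights sum to one.

**Example 3.** In Example 3 of Huang, Tong and Yang (2022), $|M(w)|\propto w_1w_2w_3$ and $S$ is a triangle on which the original lift-one algorithm stops at a suboptimal vertex. For $t=0$, $K=I$ and $\lambda=1$, we have $\pi_i=1/3$ and $Q(u)=\log\{\phi(u)/\phi(w)\}$. Step $4^\circ$ reaches the constrained optimum at once. □

### 3.3 Monotonicity of Algorithm 1

**Theorem 2.** *Let $t$ and $K$ be as in Section 2.*

*(i) If $0<\lambda\le\lambda_*$, then $\phi(w^+)\ge\phi(w)$ for every closed convex $S$ and every $w\in S$ with nonsingular $M(w)$.*

*(ii) If $\lambda>\lambda_*$, then $\phi(w^+)/\phi(w)$ can be arbitrarily close to zero, even with $S=S_0$, $K=I$, and all $F_i$ of rank one.*

Since $1/(t+1)\le\lambda_*$, we obtain the following.

**Corollary 1 (Torsney's conjecture).** *For every $t\ge0$ and every $K$, iteration (1.1) with $\lambda=1/(t+1)$ is monotone.*

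### 3.4 Convergence of Algorithm 1

In this section, $K=I$ and $t\ge0$. All $d_i$ are then positive, and all optimal allocations share one information matrix $M_*$. Let $d^*$ be the derivative vector at $M_*$, and define

$$A=\{i: u_i>0\text{ for some optimal }u\},\qquad \mathcal E=\operatorname{argmax}_{u\in S}\sum_iu_id_i^*.$$

The set $\mathcal E$ consists of the solutions to the linear problem in Step $3^\circ$ at the optimum, and it contains every optimal allocation. We call the design problem *regular* if every $u\in\mathcal E$ is supported on $A$. For $S=S_0$, this means that every setting with $d_i^*=1$ is used by some optimal design.

Let $w^{(k)}$ be the iterates of Algorithm 1 without the stopping rule, and let

$$\delta_k=\log\max_S\phi-\log\phi(w^{(k)}).$$

**Theorem 3.** *Suppose $K=I$, $t\ge0$, $0<\lambda\le\lambda_*$, and $(t,\lambda)\ne(1,1)$.*

*(i) For every closed convex $S$, the sequence $w^{(k)}$ converges to an optimal allocation with support $A$. Moreover, $\sum_k\delta_k<\infty$ and $\delta_k=o(1/k)$.*

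*(ii) If $S$ is a polytope and the problem is regular, then $\delta_k=O(\rho^k)$ for some $\rho<1$.*

*(iii) If $S$ is a polytope and the problem is not regular, then*

$$0<\limsup_{k\to\infty}k^2\delta_k<\infty.$$

The optimal allocation need not be unique. The constants depend on the problem and the starting point. Nakagawa et al. (2021) studied a similar pair of regimes for the Arimoto–Blahut algorithm.

The exception $(t,\lambda)=(1,1)$ is known to be necessary (Yu, 2010a). In Example 2 with $p=2$ and $\kappa_1=\kappa_2$, that iteration exchanges $w_1$ and $w_2$ forever.

**Example 4.** Let $S=S_0$ and $F_i=h_ih_i^T$, with $h_1=(1,0)^T$, $h_2=(0,1)^T$ and $h_3=(1,1)^T/\sqrt2$. Since $\operatorname{tr}M(w)=1$, we have $M_*=I/2$ for every $t\ge0$. The only optimal allocation is $(1/2,1/2,0)$, but $d_3^*=1$. Thus case (iii) occurs. If $h_3$ is shortened by any amount, case (ii) occurs. □

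## 4 An Explicit Bound with the Linear Correction Step

For a bound that does not depend on the matrices $F_i$ and $K$, we add the correction step of Huang, Tong and Yang (2022). Let $w_D\in S$ satisfy

$$\operatorname{tr}\{M(w_D)^{-1}M(u)\}\le2p\quad\text{for all }u\in S. \tag{4.1}$$

A constrained D-optimal allocation satisfies (4.1) with $p$ in place of $2p$, by its first-order condition. An approximate solution from their algorithm therefore suffices.

**Algorithm 2. Corrected multiplicative algorithm**

- $1^\circ$ Given $0<\epsilon<1$, set $S'=(1-\epsilon/2)S+(\epsilon/2)w_D$ and $w=w_D$.
- $2^\circ$ Find $u\in\operatorname{argmax}_{S'}g$.
- $3^\circ$ Replace $w$ with a maximizer of $\phi$ on the segment from $w$ to $u$.
- $4^\circ$ Apply one multiplicative step of Algorithm 1 on $S'$, and return to Step $2^\circ$.

**Theorem 4.** *For $t\ge0$, any $K$, and $0<\lambda\le\lambda_*$, the allocation in Algorithm 2 has efficiency at least $1-\epsilon$ in $S$ after $\lceil32\tau p/\epsilon^2\rceil$ iterations.*

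The proof is of the Frank and Wolfe (1956) type. Theorem 1 supplies the curvature bound, and Theorem 2 ensures that the multiplicative steps preserve the progress made.

## 5 Conclusion

In this paper, we determine the exponents for which the multiplicative algorithm is always monotone under Kiefer's criteria. For $t>1$, the largest one is $1/t$, which exceeds the conjectured $1/(t+1)$. Convex constraints do not reduce this range, and under upper bounds on the strata the update only needs truncation and rescaling.

When all parameters are of interest and $S$ is a polytope, convergence is geometric exactly for the regular problems. Theorem 3 does not cover parameter subsystems or $t<0$. We also leave open whether the algorithm always converges, without being monotone, for $1/t<\lambda<2/(t+1)$.

## Supplementary Material

### S1 Proofs

**Proof of Lemma 1:** The case $q=1$ is an identity, so let $q\neq 1$. For $\alpha\in[0,1]$, put

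$$v_i=1-\alpha+\alpha x_i^q,\qquad \tilde G_i=v_i^{1/q}G_i,\qquad N=\sum_i\tilde G_i,\qquad h(\alpha)=\operatorname{tr}N^q.$$

With $b_i=v_i'/(qv_i)$, differentiation gives

$$N'=B_1:=\sum_ib_i\tilde G_i,\qquad N''=(1-q)B_2,\quad B_2:=\sum_ib_i^2\tilde G_i.$$

Fix $\alpha$ and use an orthonormal eigenbasis of $N$, with eigenvalues $\sigma_j>0$. The second derivative formula for trace functions gives

$$h''=q\sum_{j,l}\frac{\sigma_j^{q-1}-\sigma_l^{q-1}}{\sigma_j-\sigma_l}(B_1)_{jl}^2-q(q-1)\operatorname{tr}(N^{q-1}B_2),$$

where the quotient is a derivative if $\sigma_j=\sigma_l$.

The quotient equals $(q-1)R_{jl}/(\sigma_j\sigma_l)$, where $R_{jl}$ is the average of $z^{-q}$ between $1/\sigma_j$ and $1/\sigma_l$. Since $z^{-q}$ is convex, $R_{jl}\le(\sigma_j^q+\sigma_l^q)/2$. Therefore

$$\frac{h''}{q(q-1)}\le\operatorname{tr}\{N^{q-1}(B_1N^{-1}B_1-B_2)\}\le0.$$

The last inequality follows by taking the Schur complement in

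$$\begin{pmatrix}N&B_1\\B_1&B_2\end{pmatrix}=\sum_i\begin{pmatrix}1&b_i\\b_i&b_i^2\end{pmatrix}\otimes\tilde G_i\succeq0.$$

Thus $h$ is concave for $q>1$ and convex for $q<1$. The lemma follows by comparing $h(1)$ with

$$h(0)+h'(0)=\sum_ix_i^q\operatorname{tr}(G_iG^{q-1}).\qquad\square$$

**Proof of Theorem 1:** By passing to a limit, we may assume that $u$ is positive. Concavity and homogeneity give $\phi(u)\le\nabla\phi(w)^Tu$, which is the upper bound.

For the lower bound, first let $t\ge0$. Write $M=M(w)$ and $\Sigma=\Sigma(w)$, and set

$$G_i=w_iK^TM^{-1}F_iM^{-1}K,\qquad x_i=w_i/u_i.$$

Then $\sum_iG_i=\Sigma$ and $\pi_i=\operatorname{tr}(G_i\Sigma^{t-1})/\operatorname{tr}\Sigma^t$. In particular, $G_i=0$ whenever $\pi_i=0$.

For $z\in\mathbb R^s$, let $b=M^{-1}Kz$. For every $y\in\mathbb R^p$, completing squares gives

$$2y^TKz-y^TM(u)y=\sum_i(2w_iy^TF_ib-u_iy^TF_iy)\le\sum_i\frac{w_i^2}{u_i}b^TF_ib.$$

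Maximizing over $y$ yields the Gauss–Markov inequality

$$\Sigma(u)\preceq\sum_ix_iG_i. \tag{S.1}$$

If $t>1$, monotonicity of $X\mapsto\operatorname{tr}X^t$ and Lemma 1 give $\operatorname{tr}\Sigma(u)^t\le(\operatorname{tr}\Sigma^t)\sum_i\pi_ix_i^t$, as required.

If $0\le t\le1$, then $1/\phi$ is an increasing, concave, and homogeneous function of $\Sigma$. Its tangent plane at $\Sigma$, together with (S.1), gives $\phi(w)/\phi(u)\le\sum_i\pi_ix_i$.

Finally, let $-1<t<0$ and $K=I$. Apply Lemma 1 with $q=-t$, matrices $w_iF_i$, and multipliers $u_i/w_i$, over the indices with $w_i>0$. This gives

$$\operatorname{tr}M(u)^q\ge(\operatorname{tr}M^q)\sum_i\pi_i(u_i/w_i)^q.\qquad\square$$

**Proof of Theorem 2:** *(i)* The function $Q$ is upper semicontinuous on the compact set $S$, so $w^+$ exists. Each term of $Q$ has infinite slope at zero, and $w\in S$. Hence $w_i^+>0$ whenever $\pi_i>0$.

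Put $x_i=w_i/w_i^+$ for these indices. The first-order condition at $w^+$ is

$$\sum_{i:\pi_i>0}d_ix_i^a(v_i-w_i^+)\le0\quad\text{for all }v\in S. \tag{S.2}$$

Taking $v=w$ gives

$$\sum_i\pi_i(x_i^a-x_i^{a-1})\le0. \tag{S.3}$$

For $x>0$, define

$$r(x)=x^a-x^{a-1}-\frac{x^\tau-1}{\tau}=\int_0^1\big(x^{a-1+z}-x^{\min(0,\tau)+|\tau|z}\big)\log x\,dz.$$

The assumption $\lambda\le\lambda_*$ gives $a-1\ge\min(0,\tau)$ and $a\ge\max(0,\tau)$. The first exponent in the integrand is therefore at least the second for every $z\in[0,1]$. Since $x^b\log x$ is nondecreasing in $b$, we have $r(x)\ge0$. By (S.3),

$$\frac1\tau\Big(\sum_i\pi_ix_i^\tau-1\Big)\le-\sum_i\pi_ir(x_i)\le0. \tag{S.4}$$

For either sign of $\tau$, the lower bound in (2.1) at $u=w^+$ is thus at least one.

*(ii)* We use the model of Example 2, which already covers $t>0$ with $\lambda>1/t$. Three cases remain.

*Case one: $t>0$ and $\lambda>1$.* Take $p=2$ and $\pi=(1/2,1/2)$, and let $w_1\to0$. Then $\mu(\lambda)\to\infty$, while $\mu(1-\lambda t)\ge w_2d_2^{1-\lambda t}$ stays away from zero. The ratio (3.1) tends to zero.

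*Case two: $t=0$ and $\lambda>1$.* Here $d_i=1/(pw_i)$ and $w_i^+\propto w_i^{1-\lambda}$. Let $w_1\to0$ with the other weights equal. Then $\prod_i(w_i^+/w_i)$ has order $w_1^{(\lambda-1)(p-1)-1}$, which tends to zero if $p$ is large enough.

*Case three: $-1<t<0$ and $\lambda>1/(1+t)$.* Take $p=2$, $w_1=D^{-(1-\lambda t)}$ and $\pi_1=D^{\lambda t}$, and let $D\to\infty$. Then $d_1=D$ and $d_2\to1$. Hence $\mu(1-\lambda t)\to2$, while $\mu(\lambda)\ge D^{\lambda(1+t)-1}\to\infty$. Again (3.1) tends to zero. □

**Proof of Theorem 3:** We write $w=w^{(k)}$, $w^+=w^{(k+1)}$, $M_k=M(w)$, $x_i=w_i/w_i^+$, and $\Delta_k=\delta_k-\delta_{k+1}$. All weights remain positive, and $a\ge\tau\ge1$. The letters $c$ and $C$ denote positive constants that do not depend on $k$ and may change from line to line.

By Theorem 2, all $M_k$ belong to

$$\mathcal M=\{M(u):u\in S,\ \phi(u)\ge\phi(w^{(0)})\}.$$

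Since $K=I$ and $t\ge0$, this is a compact convex set of positive definite matrices. Each $d_i$ is a smooth function of $M$, with $c\le d_i\le C$ on $\mathcal M$.

Let $\Psi(M)=t^{-1}\operatorname{tr}M^{-t}$, or $-\log|M|$ if $t=0$. This function is strictly convex on the positive definite cone and strongly convex on $\mathcal M$. Its differences on $\mathcal M$ are within constant factors of those of $-\log\phi$. Consequently $M_*$ is unique, and

$$\|M_k-M_*\|+\|d-d^*\|\le C\sqrt{\delta_k}. \tag{S.5}$$

The upper bound in (2.1) gives

$$d^Tu\ge e^{\delta_k}\ge1+\delta_k\quad\text{for every optimal }u. \tag{S.6}$$

*Step 1: the gain controls the size of the step.* We first note that $\sum_i\pi_ix_i^{a-1}\le1$. This is trivial if $a=1$. If $a>1$, it follows from (S.3) and the inequality $(x^{a-1}-1)/(a-1)\le x^a-x^{a-1}$, which is proved in the same way as $r\ge0$. Thus (S.2) becomes

$$\sum_iv_id_ix_i^a\le\sum_iw_i^+d_ix_i^a\le1\quad\text{for all }v\in S. \tag{S.7}$$

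Next we show that

$$\Delta_k\ge c\|M_{k+1}-M_k\|^2. \tag{S.8}$$

Suppose $a>1$. Then $r(x)>0$ for $x\ne1$, and $r''(1)=2a-1-\tau>0$. Also, $r(x)\to1/\tau$ as $x\to0$, and $r(x)\to\infty$ as $x\to\infty$. Hence $r(x)\ge c\min\{1,(x-1)^2\}$. By (2.1), (S.4), and the Cauchy–Schwarz inequality,

$$\Delta_k\ge\sum_i\pi_ir(x_i)\ge c\Big\{\sum_iw_i(1-1/x_i)_+\Big\}^2=\frac c4\|w^+-w\|_1^2.$$

This implies (S.8).

Suppose $a=1$, so that $t<1$. As a function of $\Sigma=M^{-1}$, $\Psi$ is strongly concave on $\{cI\preceq\Sigma\preceq CI\}$. By (S.1) and (S.3), its derivative toward $\Sigma(w^+)$ is

$$\operatorname{tr}\big[\Sigma^{t-1}\{\Sigma(w^+)-\Sigma\}\big]\le(\operatorname{tr}\Sigma^t)\Big(\sum_i\pi_ix_i-1\Big)\le0.$$

Thus $\Psi$ decreases by at least $c\|\Sigma(w^+)-\Sigma\|^2$, which again gives (S.8).

Now define

$$V_k=d^T(w^+-w),\qquad U_k=\sum_i\pi_i(x_i^a-1)(1-1/x_i).$$

Every term of $U_k$ is nonnegative, and (S.3) says that $U_k\le V_k$. Taylor's formula on $\mathcal M$ gives $\Delta_k\ge V_k-C\|M_{k+1}-M_k\|^2$. Combining this with (S.8) and $|x^a-1|\ge|x-1|$, we obtain

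$$\sum_i\pi_i(\log x_i)^2\le\sum_i\pi_i\frac{(x_i-1)^2}{x_i}\le U_k\le V_k\le C\Delta_k. \tag{S.9}$$

The second sum equals $\sum_id_i(w_i-w_i^+)^2/w_i^+$. Since $\Delta_k\to0$, it follows that $w^+-w\to0$.

*Step 2: the information matrices converge to $M_*$.* We adapt the finite-limit-set argument of Yu (2010a). Let $\bar w$ be a limit point of the iterates. Along the corresponding subsequence, $x_i\to1$ on the support of $\bar w$. By (S.7), $d(\bar w)^Tv\le1$ for all $v\in S$ supported there. By (2.1), $\bar w$ is optimal among those $v$, so its support determines $M(\bar w)$.

The bounded sequence $M_k$ therefore has finitely many limit points, and its increments tend to zero. Hence it converges. Let $\bar d$ be the limit of $d$.

For $v\in S$, put $\gamma=\bar d^Tv$ and

$$H_k(v)=-\sum_iv_i\bar d_i\log w_i^{(k)}\ge0.$$

Apply Jensen's inequality to (S.7), with probabilities $v_i\bar d_i/\gamma$. This gives

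$$a\{H_{k+1}(v)-H_k(v)\}\le-\gamma\log\gamma-\sum_iv_i\bar d_i\log(d_i/\bar d_i). \tag{S.10}$$

The last sum tends to zero. If $\gamma>1$, then $H_k(v)\to-\infty$, which is impossible. Thus $\bar d^Tv\le1$ on $S$. By (2.1), every limit point is optimal, $\bar d=d^*$, and $\delta_k\to0$.

In particular, $\mathcal E=\{v\in S:(d^*)^Tv=1\}$. Expanding the logarithm in (S.10) and using (S.5), we obtain

$$a\{H_{k+1}(v)-H_k(v)\}\le1-d^Tv+C\delta_k\quad\text{for all }v\in\mathcal E. \tag{S.11}$$

*Step 3: proof of (i).* We use a relative entropy, in the manner of Csiszár and Tusnády (1984). Fix a limit point $w^*$, with support $A_*$, and let

$$D_k=\sum_{i\in A_*}w_i^*d_i^*\log(w_i^*/w_i).$$

Since $(d^*)^Tw\le1=(d^*)^Tw^*$, we have

$$D_k\ge\sum_{i=1}^md_i^*\{w_i^*\log(w_i^*/w_i)-w_i^*+w_i\}\ge0.$$

Therefore $D_k\to0$ would imply $w^{(k)}\to w^*$. We also know that $\liminf_kD_k=0$.

By (S.7) and (S.6),

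$$a\sum_iw_i^*d_i\log x_i\le\sum_iw_i^*d_i(x_i^a-1)\le-\delta_k.$$

Whenever $D_k\le1$, we have $w_i\ge c$ on $A_*$. Then (S.9) gives $|\log x_i|\le C\sqrt{\Delta_k}$ on $A_*$. Using (S.5) to replace $d$ with $d^*$, we find a constant $C_1$ such that

$$a(D_{k+1}-D_k)\le-\delta_k+C\sqrt{\delta_k\Delta_k}\le-\delta_k/2+C_1\Delta_k.$$

Let $L_k=aD_k+C_1\delta_k$, and choose $k_0$ with $L_{k_0}\le1$. By induction, $D_k\le1$ and $L_{k+1}\le L_k-\delta_k/2$ for all $k\ge k_0$. Hence $\sum_k\delta_k<\infty$. The sequence $L_k$ is eventually nonincreasing with lower limit zero, so $w^{(k)}\to w^*$. Since $\delta_k$ is nonincreasing and summable, $k\delta_k\to0$.

For any optimal $v$, (S.6) and (S.11) give $H_{k+1}(v)-H_k(v)\le C\delta_k$. Thus $H_k(v)$ is bounded, which forces $w_i^*>0$ whenever $v_i>0$. Hence $A_*=A$.

*Step 4: a recursion for polytopes.* We use an error bound, as in Luo and Tseng (1993). For a polytope $S$, the theorem of Hoffman (1952) gives a constant $C$ such that every $v\in S$ is within $C\|M(v)-M_*\|$ of the set $\{u\in S:M(u)=M_*\}$. All members of this set are optimal and vanish outside $A$. Thus (S.5) gives

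$$W_k:=\sum_{i\notin A}w_i^{(k)}\le C\sqrt{\delta_k}. \tag{S.12}$$

For the same reason, there is an optimal $u$ with $\|u-w^+\|\le C\sqrt{\delta_k}$. By (S.6) and (S.2),

$$\delta_k\le V_k+d^T(u-w^+)\le V_k+\sum_id_i(1-x_i^a)(u_i-w_i^+).$$

For $i\in A$, we have $w_i\ge c$ and $x_i\to1$, so $|1-x_i^a|\le C\sqrt{\Delta_k}$ by (S.9). These indices contribute at most $C\sqrt{\Delta_k\delta_k}$.

For $i\notin A$, the summand is $\pi_i(x_i^a-1)/x_i$. There are three ranges.

- The terms with $x_i\le1$ are nonpositive.
- The terms with $1<x_i\le2$ sum to at most $C\sqrt{W_kU_k}$, by (S.9) and the Cauchy–Schwarz inequality.
- The terms with $x_i>2$ sum to at most $U_k$, since $1/x_i\le1-1/x_i$.

Using (S.9) and $\Delta_k\le\delta_k$, we conclude that

$$\delta_k^2\le C\,\Delta_k\,(\delta_k+W_k). \tag{S.13}$$

*Step 5: proof of (ii).* In the regular case,

$$\sum_{i\notin A}v_i\le C\{1-(d^*)^Tv\}\quad\text{for all }v\in S.$$

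Indeed, both sides vanish at the vertices of $S$ that lie in $\mathcal E$, and the expression in braces is positive at the finitely many other vertices.

By (2.1) at $w^*$, we have $1-(d^*)^Tw\le1-e^{-\delta_k}\le\delta_k$. Hence $W_k\le C\delta_k$, and (S.13) gives $\delta_{k+1}\le(1-c)\delta_k$.

*Step 6: proof of (iii).* Choose $v\in\mathcal E$ and $j\notin A$ with $v_j>0$. Since $w_j^{(k)}>0$, (S.12) shows that $\delta_k>0$ for all $k$.

By (S.12) and (S.13), $\Delta_k\ge c\delta_k^{3/2}$. It follows that $\delta_{k+1}^{-1/2}\ge\delta_k^{-1/2}+c/2$, so $\delta_k=O(k^{-2})$.

By (S.5) and (S.11), $H_{k+1}(v)-H_k(v)\le C\sqrt{\delta_k}$. On the other hand, (S.12) gives

$$H_k(v)\ge-v_jd_j^*\log w_j^{(k)}\ge c\log k-C.$$

Thus $\sum_{l<k}\sqrt{\delta_l}\ge c\log k-C$, which is incompatible with $k^2\delta_k\to0$. □

**Proof of Theorem 4:** Put $B=4p/\epsilon$. For $w,u\in S'$, (4.1) gives

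$$M(u)\preceq2pM(w_D)\preceq BM(w).$$

Let $u$ be chosen in Step $2^\circ$, and write $g=g(u)\ge0$. Simultaneous diagonalization gives $M(w)=\sum_{j=1}^pz_jz_j^T$ and $M(u)=\sum_{j=1}^p\nu_jz_jz_j^T$, with $0\le\nu_j\le B$.

Apply Theorem 1 to the matrices $z_jz_j^T$ with unit weights. The corresponding probability vector $\tilde\pi$ satisfies $\sum_j\tilde\pi_j\nu_j=1+g$, since both sides equal the derivative of $\log\phi$ in the direction $M(u)$. For $b\ge0$,

$$(1+b\nu_j)^{-\tau}\le\frac1{1+\tau b\nu_j}\le1-\frac{\tau b\nu_j}{1+\tau bB}.$$

By (2.1) and homogeneity,

$$\log\phi\Big(\frac{w+bu}{1+b}\Big)-\log\phi(w)\ge\frac{b(1+g)}{1+\tau bB}-b.$$

At $b=g/(2\tau B)$, the right side is $g^2/\{2\tau B(2+g)\}$. Step $3^\circ$ gains at least this much, and Step $4^\circ$ loses nothing by Theorem 2.

Let $\eta_k$ be the efficiency in $S'$ after $k$ iterations. By (2.1), $g\ge(1-\eta_k)/\eta_k$. Therefore

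$$\eta_{k+1}\ge\eta_k+\frac{(1-\eta_k)^2}{4\tau B},$$

which implies $1-\eta_k\le4\tau B/k$. This is at most $\epsilon/2$ once $k\ge32\tau p/\epsilon^2$. Finally, monotonicity and homogeneity give $\max_{S'}\phi\ge(1-\epsilon/2)\max_S\phi$. □
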